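# Exact strong-coupling structure of magnetic polarons in the mixed-dimensional $t$-$J$ model

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum gas microscopy has shown that a mobile dopant reverses the sign of nearby spin correlations in an antiferromagnet, whereas a pinned dopant does not [1]. The standard explanation is a string model with frozen background spins, an approximation expected to hold when the tunneling $t$ far exceeds the exchange $J$. Here we solve the limit $t/J\to\infty$ rigorously for a dopant that tunnels predominantly along one axis of the square lattice, with full Heisenberg exchange along both axes. We prove the sign reversal at every temperature $T>0$ on the two-leg ladder, and for $T\ge4J$ on lattices of any even width, including the plane. At every $T>0$ the polaron costs a free energy of exact order $t^{1/3}J^{2/3}$. The frozen-spin approximation overestimates this cost by a finite fraction, so it does not become exact at strong coupling. At fixed width we derive the variational problem that replaces it, which gives the exact prefactor and the full spatial profile of the spin cloud.

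## Introduction

Koepsell *et al.* imaged the spins around single doublons in a Fermi-Hubbard system at $t\simeq3.5J$ and $T\simeq1.4J$ [1]. Diagonal and next-nearest-neighbour (NNN) correlations, which are positive in the antiferromagnet, became negative next to a mobile doublon. The data were compared with the string picture [2] in the frozen-spin approximation [3,4], where the dopant displaces spins without changing their state. Later experiments followed the dressing cloud to finite doping [5] and to frustrated hopping [6,7]. It has also been computed by Monte Carlo and self-consistent Born methods [8], and magnon corrections to the string picture have been obtained in a $1/S$ expansion [9]. These results concern particular parameter values or rely on approximations without error bounds.

Strings are simplest in the mixed-dimensional $t$-$J$ model, where charge moves along one axis and exchange acts along both [4]. Such systems have been realized as ladders and as two-dimensional arrays [10]. The closest earlier work is that of Grusdt, Zhu, Shi and Demler [4]. They proposed a product of a dopant wavefunction and the undoped spin state for $t\gg J$, and tested it numerically at $t=3J$. Exact eigenstates are known for ladders with Ising exchange [11]. To our knowledge, no controlled strong-coupling solution exists for Heisenberg exchange.

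We give such a solution. The product form is correct for the leading free energy, but its spin factor is a frustrated magnet whose couplings are set by the dopant density. This parallels Pekar's theory of the phonon polaron [12]. The proof adapts correlation rounding from mean-field theory [13] and uses inequalities of Dyson, Lieb and Simon [14]. All results are analytical. They do not cover the isotropic tunneling used in Ref. [1].

## Model and correlation functions

Consider one dopant on an $L\times M$ torus, with $L$ and $M$ even. By $M=2$ we mean the ladder with one bond per rung. Doublons and holes are equivalent under a particle-hole transformation. The Hamiltonian is

$$
H=-t(\mathcal T+\mathcal T^\dagger)+J\sum_{\langle a,b\rangle}\mathbf S_a\cdot\mathbf S_b+W, \tag{1}
$$

where the unitary $\mathcal T$ moves the dopant one site to the right. We set $J=1$ and $R=t^{1/3}$. In physical units, a length $R$ is $(t/J)^{1/3}$ and an energy $R$ is $t^{1/3}J^{2/3}$.

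Throughout, $T>0$ is fixed, $R\to\infty$ and $L\ge R^2$. The term $W$ is any Hermitian perturbation with $\|W\|=o(R)$. It may contain the three-site terms of the Hubbard expansion, and transverse tunneling with $|t_y|\ll t^{1/3}J^{2/3}$. In particular, $t_y$ may be much larger than $J$. Constants $c>0$ and those in $O(\cdot)$ may depend on $T$. They are uniform in $L$, and in $M$ unless $M$ is declared fixed.

With the dopant at $\mathbf r_0$, the thermal three-point correlator is

$$
C(\mathbf a,\mathbf b)=\tfrac43\langle\mathbf S_{\mathbf r_0+\mathbf a}\cdot\mathbf S_{\mathbf r_0+\mathbf b}\rangle .
$$

For spin-rotation invariant $W$, this is the conditioned $4\langle S^zS^z\rangle$ measured in Ref. [1]. We write

$$
C_{\rm diag}=C(-\mathbf e_x,\mathbf e_y),\qquad C_{\rm NNN}=C(-\mathbf e_x,\mathbf e_x),\qquad C_{\rm NN}=C(\mathbf e_x,\mathbf e_x+\mathbf e_y).
$$

We work in squeezed space [15,4]. Label the spins in the dopant's row, in order, by $\mathbf s_1,\dots,\mathbf s_{L-1}$. If the dopant is in column $X$, then $\mathbf s_j$ is in column $j+\theta_X(j)$, where $\theta_X(j)=1$ for $j\ge X$ and $0$ otherwise. Tunneling changes only $X$.

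Let $\mathbf u_j$ be the spin in column $j$ of the row above. Let $\mathbf n_j$ be the sum of the spins in column $j$ of the $\nu$ adjacent rows, with $\nu=1$ for the ladder and $\nu=2$ otherwise. For a profile $p=(p_j)$ define

$$
H[p]=H_{\rm rest}+\sum_j\mathbf s_j\cdot\mathbf s_{j+1}+\sum_j\mathbf s_j\cdot\big[(1-p_j)\,\mathbf n_j+p_j\,\mathbf n_{j+1}\big]. \tag{2}
$$

Here $H_{\rm rest}$ contains the bonds that do not touch the row, and the $\mathbf s_j$ form a ring. The exchange term in Eq. (1) equals $H[\theta_X]-\mathbf s_{X-1}\cdot\mathbf s_X$. We write $D_j=\mathbf s_j\cdot(\mathbf n_{j+1}-\mathbf n_j)$ for the operator multiplying $p_j$.

## Polaron

The first result concerns the spins next to a mobile dopant.

**Theorem 1 (sign reversal).**

(a) For every $M$ and $T>0$, $C_{\rm diag}-C_{\rm NN}=O(1/R)$.

(b) On the ladder, $C_{\rm diag}$ and $C_{\rm NNN}$ converge to strictly negative limits at every $T>0$.

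(c) For $T\ge4$, uniformly in $M$,

$$
\Big|C_{\rm diag}+\frac1{8T}\Big|\le\frac1{3T^2}+o(1),\qquad
\Big|C_{\rm NNN}+\frac1{4T}\Big|\le\frac1{3T^2}+o(1). \tag{3}
$$

In particular, $C_{\rm diag}\le-1/(24T)+o(1)$ and $C_{\rm NNN}\le-1/(6T)+o(1)$.

Part (a) says that two correlators of opposite sign in the background merge at the dopant. Part (b) includes the temperature $T=1.4J$ of Ref. [1]. Part (c) lies outside the range of an ordinary high-temperature series, since $t/T\to\infty$.

## Pinned dopant

For $t=0$ and $W=0$, the dopant is a vacancy in a bipartite antiferromagnet, and the Marshall sign rule applies [16]. Rotating one sublattice by $\pi$ about $z$ makes all matrix elements of $e^{-H/T}$ non-negative. By spin-rotation symmetry, correlations are then non-negative within a sublattice and non-positive between sublattices.

A pinned dopant therefore has $C_{\rm diag},C_{\rm NNN}\ge0$ at every temperature, as does the undoped system. Combined with this known rule, Theorem 1 shows that the reversal is caused by the dopant's motion.

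## Radial analysis and string theory

Let $Z_1$ and $Z_0$ be the partition functions with and without the dopant. The polaron free energy, measured from the band bottom and with the translational entropy removed, is

$$
\mu=2t-T\ln\frac{Z_1}{LM\,Z_0}.
$$

For a normalized wavefunction $\psi\ge0$, put

$$
k(\psi)=\sum_X[\psi(X+1)-\psi(X)]^2,\qquad p^\psi_j=\sum_{X\le j}\psi(X)^2 .
$$

Up to terms of order $J$, the frozen-spin prediction [4] is

$$
\mu_{\rm fs}=\inf_\psi\Big\{t\,k(\psi)+\tau\sum_X|X|\,\psi(X)^2\Big\}. \tag{4}
$$

The tension $\tau=\nu\langle\mathbf S_{\mathbf 0}\cdot(\mathbf S_{\mathbf e_x+\mathbf e_y}-\mathbf S_{\mathbf e_y})\rangle\ge0$ is evaluated in the undoped thermal state. For large $t$, Eq. (4) gives the Airy law $\mu_{\rm fs}\simeq1.019\,\tau^{2/3}R$.

The exact theory lets the spins relax. Let $f[p]$ be the free energy of $H[p]$ minus that of the undoped system. Let $I$ be a window of $\ell=\lceil R^{9/8}\rceil$ columns around $L/2$, and define

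$$
P=\min_{\operatorname{supp}\psi\subset I}\big\{t\,k(\psi)+f[p^\psi]\big\}. \tag{5}
$$

**Theorem 2 (free energy).** For every $T>0$, uniformly in $L$ and $M$,

$$
|\mu-P|\le O\big(R^{3/4}\ln^{1/3}R\big)+\|W\| .
$$

Moreover, $\mu_{\rm fs}=O(R)$, and there is $c>0$ such that for all large $R$

$$
cR\le\mu\le\mu_{\rm fs}-cR. \tag{6}
$$

The string exponent is thus exact, while the frozen-spin prefactor is too large.

At fixed width, Eq. (5) reduces further. Consider Eq. (2) on an infinitely long system with constant $p_j=p$. Let $\omega_p$ be its unique thermal state, and let $w(p)$ be its free energy per column minus that at $p=0$. The function $w$ is strictly concave, with $w(0)=w(1)=0$. For translates $B_j$ of a local Hermitian spin operator $B$, let $\Gamma_B(r)=\langle B_{X+r}\rangle$ be the expectation at distance $r$ from the dopant.

**Theorem 3 (shape).** Fix $M$ and $T>0$. Then

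$$
\frac\mu R\longrightarrow\kappa=\min_\varrho\int_0^1\Big[\frac{\varrho'(p)^2}{4}+\frac{w(p)}{\varrho(p)}\Big]dp, \tag{7}
$$

where $\varrho$ is positive on $(0,1)$ and vanishes at both ends. The minimizer $\varrho_*$ is unique. Let $p_*(x)$ solve $p_*'=\varrho_*(p_*)$ with $p_*(0)=1/2$. If $r/R\to y$, then

$$
\Gamma_B(r)\longrightarrow\int_{-\infty}^{\infty}p_*'(x)\,\omega_{p_*(x+y)}(B)\,dx. \tag{8}
$$

In particular, at any fixed distance from the dopant,

$$
\Gamma_B(r)\longrightarrow\int_0^1\omega_p(B)\,dp. \tag{9}
$$

The spins respond to the probability $p$ that the dopant lies to their left. The frozen-spin approximation uses only the states $\omega_0$ and $\omega_1$, and replaces the integral (9) by their average.

For $B=D$, Eq. (8) describes the contrast between diagonal and vertical bonds. Since $\omega_p(D)=w'(p)$, this contrast vanishes at $y=0$ and grows strictly in magnitude with $|y|$, approaching the background value $\tau$. The cloud therefore extends over a length proportional to $(t/J)^{1/3}$.

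The error of the frozen-spin approximation can be quantified when $T/J$ is large. There we find

$$
\kappa\le\tfrac34(4/\pi)^{1/3}\,\tau^{2/3}\,[1+O(1/T)]. \tag{10}
$$

The coefficient is $0.813$, against $1.019$ in the Airy law. In this limit, frozen spins overestimate the polaron free energy by at least 25%.

## Conclusion and Outlook

For dopants that tunnel mainly along one axis, we proved the sign reversal that characterizes a magnetic polaron and determined the leading free energy and spin cloud. The back-action of the spins survives as $t/J\to\infty$. This does not conflict with the success of frozen spins at $t\simeq3J$ [4], where strings are about one site long. Our results are asymptotic and make no quantitative claim at that coupling.

The allowed range of $t_y$ has the optimal scale. A trial state with a fully polarized $R\times2$ patch gives $\mu\le O(R)-|t_y|$. Hence Eq. (6) fails once $|t_y|$ is a large multiple of $t^{1/3}J^{2/3}$, where Nagaoka polarons [17] are expected to take over. Sign reversal on wide lattices below $T=4J$, and the string tension at $T=0$, remain open.

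## Supplementary Information

### S1. Standard facts

We use the Gibbs variational principle and the following results.

**(F1)** A measurement with $m$ outcomes, and one Kraus operator per outcome, lowers the average entropy by at most $\ln m$. This follows by recording the outcome isometrically and dephasing the record.

**(F2)** For bounded finite-range spin interactions, local limits of Gibbs states are KMS (thermal) states of the limiting dynamics. Translation-invariant minimizers of the free-energy density are also KMS states. No state is KMS at the same $T>0$ for two different dynamics. See Ref. [18], Secs. 5.3 and 6.2.

**(F3)** On an infinitely long system of fixed width, the KMS state is unique [19].

By (F3), the free energy per column is continuously differentiable in the couplings, and its derivatives are thermal expectations. It is also strictly concave in the exchange couplings. Indeed, if it were affine on a segment, the equilibrium state at the midpoint would minimize the free energy at both ends, contradicting (F2).

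### S2. Decoupling the dopant

Let $\mathcal K=(1-\mathcal T)^\dagger(1-\mathcal T)$, so that the kinetic part of $H+2t$ is $t\mathcal K\ge0$. To access correlations, we add to $H$ a source $\eta V$ with

$$
V=\sum_r\zeta(r/R)\,B_{X+r},\qquad|\eta|\le1 .
$$

Here $\zeta$ is a fixed Lipschitz function of compact support. Since $V$ is defined relative to the dopant, it is translation invariant. Call the resulting free energy $\mu(\eta)$.

Define $f[p,h]$ as before, for the Hamiltonian $H[p]+\sum_jh_jB_j$. Let $P(\eta)$ be Eq. (5) with $f[p^\psi,h^\psi]$, where

$$
h^\psi_j=\eta\sum_X\psi(X)^2\,\zeta\big((j-X)/R\big).
$$

**Lemma 1.** Uniformly in $|\eta|\le1$,

$$
|\mu(\eta)-P(\eta)|\le O\big(R^{3/4}\ln^{1/3}R\big)+\|W\|=:\epsilon_R .
$$

*Proof.* Removing $W$ changes $\mu$ by at most $\|W\|$. Let $F_I$ be the free energy of $H+2t+\eta V$ with the dopant confined to $I$ in one row, minus the undoped free energy.

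*Upper bound.* There are $M\lfloor L/\ell\rfloor$ disjoint equivalent windows. Mixing their Gibbs states gives $\mu\le F_I+T\ln2\ell$. The product of $\psi$ with the Gibbs state belonging to $(p^\psi,h^\psi)$ gives $F_I\le P(\eta)+O(1)$.

*Localization.* Let $\chi$ be the normalized lowest sine mode on $\ell$ sites of a row. Its $LM$ translates satisfy

$$
\sum_a\chi_a^2=1,\qquad\sum_a\chi_a\mathcal T\chi_a=\cos\Big(\frac{\pi}{\ell+1}\Big)\,\mathcal T .
$$

Use them as Kraus operators on the Gibbs state. They commute with the exchange and the source, and raise the mean kinetic energy by at most $\pi^2t/\ell^2$. By (F1), $\mu\ge F_I-\pi^2t/\ell^2$.

*Removing correlations.* Up to an operator of norm $3/4$, the Hamiltonian in $I$ has the form

$$
t\mathcal K+H_{\rm spin}+\sum_{\alpha=1}^Ng_\alpha(X)\,Q_\alpha .
$$

Here $H_{\rm spin}$ does not depend on $X$, $N=O(\ell)$, the $g_\alpha$ are bounded, and each $Q_\alpha$ is some $D_j$ or $B_j$.

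Starting from the Gibbs state in $I$, perform a sequence of projective measurements. At each step, measure the $Q_\alpha$ that maximizes $|\mathrm{Cov}(g_\alpha(X),Q_\alpha)|$ in the current conditional state. Every measurement commutes with $X$, so $X$ and the outcomes $Y_1,Y_2,\dots$ have a joint distribution. The chain rule for mutual information gives

$$
\sum_{m=0}^{n-1}\mathcal I(X;Y_{m+1}\mid Y_1,\dots,Y_m)\le\ln\ell .
$$

Stop after a number $m<n$ of steps for which the summand is at most $(\ln\ell)/n$. Pinsker's and Jensen's inequalities then give

$$
\mathbb E\max_\alpha|\mathrm{Cov}(g_\alpha(X),Q_\alpha)|=O\Big(\sqrt{(\ln\ell)/n}\Big),
$$

where $\mathbb E$ averages over the outcomes.

Each measurement commutes with $\mathcal K$, disturbs $O(1)$ bounded spin terms and has $O(1)$ outcomes. By (F1), the sequence raises the average free-energy functional by at most $O(n)$.

*Lower bound.* In a conditional state, let $\psi(X)^2$ be the distribution of $X$. Cauchy–Schwarz gives $\langle\mathcal K\rangle\ge k(\psi)$. The entropy is at most that of the spins plus $\ln\ell$. Replacing each $g_\alpha(X)$ by its mean produces the spin Hamiltonian with parameters $(p^\psi,h^\psi)$, with an error of at most $N\max_\alpha|\mathrm{Cov}|$. Therefore

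$$
\mu(\eta)\ge P(\eta)-O\Big(\frac{R^3}{\ell^2}+n+\ln\ell+\ell\sqrt{\frac{\ln\ell}{n}}\Big).
$$

Choosing $n=\lceil\ell^{2/3}\ln^{1/3}\ell\rceil$ proves the lemma. ∎

### S3. String tension and spin relaxation

Both inequalities in Eq. (6) follow from one estimate on the energy that the spins gain by relaxing.

**Lemma 2.** Let $H'$ be either $H[p]$ with $0\le p_j\le1$, or the undoped Hamiltonian labelled as if a dopant sat at $X_0\in I$. Let $\omega$ be its Gibbs state. Let $v$ be supported in $I$, with $|v_j|\le1$ and $\sum_j|v_{j+1}-v_j|\le2$. Put $H''=H'+\sum_jv_jD_j$. Then some unitary $U$ satisfies

$$
\omega(U^\dagger H''U)\le\omega(H'')-c\sum_jv_j^2+O(1).
$$

*Proof.* In the undoped case, $H'$ coincides with $H[\theta_{X_0}]$ except next to $X_0$. Write $\mathcal D=\sum_kD_k$.

We claim that there are $r_0$ and $\gamma>0$, depending only on $T$, with the following property. Whenever $H'$ has the form (2) within distance $2r_0$ of $\mathbf s_j$, there is a Hermitian $A_j$, supported within distance $r_0$ of $\mathbf s_j$, such that

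$$
\|A_j\|\le1,\qquad\omega\big(i[\mathcal D,A_j]\big)\ge\gamma. \tag{S1}
$$

Suppose not. Take counterexamples with $r_0\to\infty$ and $\gamma\to0$, centred at $j=0$. Along a subsequence, the profiles and states converge locally, and $M$ is constant or diverges. By (F2), the limiting state is KMS for an infinite-volume $H[p]$.

This state annihilates $[\mathcal D,A]$ for every local $A$, so it is invariant under the dynamics generated by $\mathcal D$. It is therefore also KMS for the $H[p]$ dynamics conjugated by the $\mathcal D$ dynamics. By (F2), the two dynamics commute, so $[H[p],\mathcal D]$ commutes with all local operators.

However, $[H[p],\mathcal D]$ is a sum of chiralities $\mathbf S_a\cdot(\mathbf S_b\times\mathbf S_c)$, which are linearly independent for distinct triples. The triple $(\mathbf s_j,\mathbf u_j,\mathbf u_{j-1})$ arises only from $-[\mathbf u_{j-1}\cdot\mathbf u_j,\mathbf s_j\cdot\mathbf u_j]\ne0$. The sum thus acts nontrivially on $\mathbf s_j$. This contradiction proves (S1).

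Now discard the $O(1)$ indices near $X_0$, if present. Among the remaining indices, keep the residue class modulo $2r_0+3$ with the largest $\sum v_j^2$. Set $U=\prod_je^{-i\epsilon v_jA_j}$ over this class. No bond meets two of the supports, so the energy changes add.

Since $\omega([H',A_j])=0$, index $j$ contributes

$$
-\epsilon v_j\sum_kv_k\,\omega\big(i[D_k,A_j]\big)+O(\epsilon^2v_j^2).
$$

Only $|k-j|\le r_0+1$ matters. Replacing $v_k$ by $v_j$ therefore costs $O(1)$ in total, by the bound on the variation of $v$. Equation (S1) and a small fixed $\epsilon$ complete the proof. ∎

*Proof of Theorem 2.* The first statement is Lemma 1 at $\eta=0$. A trial function of width $R$ gives $\mu_{\rm fs}=O(R)$.

For any $\psi$, Cauchy–Schwarz gives

$$
2\max_X\psi(X)^2\le\sum_X|\psi(X+1)^2-\psi(X)^2|\le2\sqrt{k(\psi)}. \tag{S2}
$$

Hence at least $1/(2\sqrt k)-1$ indices have $p_j^\psi\in[\frac14,\frac34]$.

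For the lower bound, apply Lemma 2 with $p=p^\psi$, $H'=H[p]$ and $v=\theta_X-p$. Unitaries preserve entropy, so

$$
f[\theta_X]\le f[p]+\sum_j(\theta_X(j)-p_j)\,\omega(D_j)-c\sum_j(\theta_X(j)-p_j)^2+O(1).
$$

The left side is $O(1)$, because $H[\theta_X]$ differs from the undoped Hamiltonian by one spin and at most five bonds. Averaging over $X$ with weight $\psi(X)^2$ cancels the linear term and leaves

$$
f[p^\psi]\ge c\sum_jp_j(1-p_j)-O(1). \tag{S3}
$$

Thus $P\ge\min_k(R^3k+c'/\sqrt k)-O(1)\ge c''R$ for large $R$.

For the upper bound, apply the localization of Sec. S2 to Eq. (4). It yields a $\psi$ supported on $\ell$ consecutive sites, with energy at most $\mu_{\rm fs}+O(R^{3/4})$. Moving the centre $X_0$ of the linear potential into that window can only lower this energy. We may therefore assume that $X_0$ and the support of $\psi$ lie in $I$. Also $k(\psi)=O(R^{-2})$.

Apply Lemma 2 to the undoped state with $v=p^\psi-\theta_{X_0}$. In that state, $\omega(D_j)=\tau$ for $j<X_0$ and $\omega(D_j)=-\tau$ for $j\ge X_0$. Since $H''$ differs from $H[p^\psi]$ by one spin and at most five bonds,

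$$
f[p^\psi]\le\tau\sum_X|X-X_0|\,\psi(X)^2-c\sum_jv_j^2+O(1).
$$

By (S2), $\sum_jv_j^2\ge c'R$. Hence $P\le\mu_{\rm fs}-c''R$ for large $R$. Lemma 1 transfers both bounds to $\mu$. ∎

### S4. From free energies to correlations

Halving $t$ at fixed $W$ leaves $\mu\ge-O(1)-\|W\|$, since $\mathcal K\ge0$. Using the original Gibbs state as a trial state for the halved problem gives

$$
\tfrac t2\langle\mathcal K\rangle\le\mu+O(1)+\|W\|=O(R).
$$

Because $\mathcal T^\dagger B_{X+r}\mathcal T=B_{X+r+1}$, it follows that

$$
|\Gamma_B(r+1)-\Gamma_B(r)|\le2\|B\|\,\langle\mathcal K\rangle^{1/2}=O(1/R). \tag{S4}
$$

For $B_j=\mathbf s_j\cdot\mathbf u_{j+1}$ we have $C_{\rm diag}=\frac43\Gamma_B(-1)$ and $C_{\rm NN}=\frac43\Gamma_B(0)$. This proves Theorem 1(a). Likewise, $C_{\rm NNN}=\frac43\Gamma_B(-1)$ for $B_j=\mathbf s_j\cdot\mathbf s_{j+1}$.

Next choose $\eta=\pm(\epsilon_R/R)^{1/2}$, so that $\eta\to0$ and $\epsilon_R=o(|\eta|R)$. Let $\psi$ minimize $P(\eta)$, with profiles $p$ and $h$. The variational principle gives $\eta\langle V\rangle\ge\mu(\eta)-\mu(0)$, and by definition $P(0)\le t\,k(\psi)+f[p,0]$. Lemma 1 then yields

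$$
\eta\sum_r\zeta(r/R)\,\Gamma_B(r)\ge f[p,h]-f[p,0]-o(|\eta|R). \tag{S5}
$$

Since $\sum_j|h_j|=O(|\eta|R)$ for every wavefunction, this $\psi$ also minimizes Eq. (5) up to $o(R)$. By (S3), it has $k(\psi)=O(R^{-2})$.

### S5. Continuum limit

We prove Theorem 3, so $M$ is now fixed. Let $w(p,h)$ be the excess free energy per column for constant $p$ and $h$. Relabelling the row shows that $w(1,0)=w(0,0)=0$. By Sec. S1,

$$
w(p)\ge c\min(p,1-p),\qquad w(p,h)=w(p)+h\,\omega_p(B)+o(h), \tag{S6}
$$

uniformly for $p\in[0,1]$.

*Local approximation.* A vertical cut costs $O(1)$. The free energy of a homogeneous segment therefore equals its length times the free energy per column, up to $O(1)$.

The profiles $p$ and $h$ have bounded total variation and vary only within $O(\ell)$ columns. Cut that region into blocks of length about $\sqrt\ell$, and make the profiles constant on each block. Both steps cost $O(\sqrt\ell)$, so

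$$
f[p,h]=\sum_jw(p_j,h_j)+O(\sqrt\ell). \tag{S7}
$$

Up to $o(1)$, $P/R$ is thus the minimum of

$$
E_R(\psi)=R^2k(\psi)+R^{-1}\sum_jw(p_j^\psi).
$$

*Convergence.* The continuum functional, for normalized $\phi\ge0$, is

$$
E(\phi)=\int\big[\phi'(x)^2+w(p(x))\big]dx,\qquad p(x)=\int_{-\infty}^x\phi^2 .
$$

Sampling smooth compactly supported functions gives $\limsup\min E_R\le\inf E$. Such functions fit into the window because $\ell/R\to\infty$. They suffice because $w$ is Lipschitz and $\int|p-\tilde p|\le\int|x|\,|\phi^2-\tilde\phi^2|$.

Conversely, suppose $E_R(\psi)$ stays bounded. Let $m$ be a median of $\psi^2$, and let $\phi_R$ interpolate $\sqrt R\,\psi(m+Rx)$ linearly. Then $\int\phi_R'^2=R^2k(\psi)$. The first moments of $\phi_R^2$ are bounded, by (S6) and the identity

$$
\sum_j\min(p_j,1-p_j)=\sum_X|X-m|\,\psi(X)^2 .
$$

A subsequence therefore converges weakly in $H^1$ and strongly in $L^2$ to a normalized $\phi$, and its profiles converge uniformly. Lower semicontinuity and Fatou's lemma give $E(\phi)\le\liminf E_R(\psi)$.

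Hence $\min E_R\to\min E$. Every limit point of an asymptotically minimizing sequence minimizes $E$.

*Uniqueness.* Let $\phi$ minimize $E$, and put $\mathcal V(x)=-\int_0^xw'(p(x'))\,dx'$. For any competitor $\tilde\phi$, concavity and integration by parts give

$$
\int w(\tilde p)\le\int w(p)+\int\mathcal V\,(\tilde\phi^2-\phi^2).
$$

So $\phi$ also minimizes $\int(\phi'^2+\mathcal V\phi^2)$, and solves a Schrödinger equation with a continuous potential. A non-negative nonzero solution of such an equation is strictly positive.

We may therefore use $p$ as the coordinate and set $\varrho(p)=\phi^2$. Then $dx=dp/\varrho$ and $\phi'^2dx=\frac14\varrho'^2dp$, which turns $E$ into the functional (7). Conversely, each admissible $\varrho$ defines a normalized $\phi$ with the same energy.

The functional (7) is strictly convex. The minimizer is therefore unique up to translation, and $\phi_*^2=p_*'$. Together with Lemma 1, this proves Eq. (7).

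*Correlations.* Insert (S6) and (S7) into (S5). The right side becomes

$$
\eta\sum_{X,r}\psi(X)^2\,\zeta(r/R)\,\omega_{p_{X+r}}(B)-o(|\eta|R).
$$

The wavefunction $\psi$ is asymptotically minimizing, so its centred rescaling converges to $\phi_*$. Using both signs of $\eta$ gives

$$
\frac1R\sum_r\zeta(r/R)\,\Gamma_B(r)\longrightarrow\iint\zeta(y)\,p_*'(x)\,\omega_{p_*(x+y)}(B)\,dx\,dy .
$$

The equicontinuity (S4) turns this into the pointwise limit (8). Setting $y=0$ gives Eq. (9). ∎

### S6. Sign reversal on the ladder

We prove Theorem 1(b) from Eq. (9). Let $g(\alpha,\alpha',\xi)$ be the free energy per rung with coupling $\alpha$ on $\mathbf s_j\cdot\mathbf u_j$, coupling $\alpha'$ on $\mathbf s_j\cdot\mathbf u_{j+1}$, and coupling $\xi$ on both legs. It is strictly concave by Sec. S1. The state $\omega_p$ corresponds to $(1-p,p,1)$.

*Diagonal correlator.* The reflection $\mathbf s_j\to\mathbf s_{-j}$, $\mathbf u_j\to\mathbf u_{1-j}$ exchanges $\alpha$ and $\alpha'$. Hence

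$$
\lim C_{\rm diag}=\frac43\int_0^{1/2}G(1-p,p)\,dp,\qquad G=(\partial_\alpha+\partial_{\alpha'})g\,\big|_{\xi=1}=\langle\mathbf s_0\cdot(\mathbf u_0+\mathbf u_1)\rangle .
$$

Strict concavity along the direction $(1,1)$ gives $G(1-p,p)<G(1-2p,0)$ for $p>0$. The point $(1-2p,0)$ is an ordinary antiferromagnetic ladder, which is reflection positive across its axis [14].

Explicitly, rotate the $\mathbf u$ leg by $\pi$ about $y$. Each rung operator becomes $-\sum_AA\otimes A$, where $A$ runs over the real matrices $S^x,iS^y,S^z$. For a real operator $Q$ on one leg, expand $\mathrm{Tr}(e^{-H/T}Q\otimes Q)$ in the rung coupling. Every term is a non-negative multiple of the square of a real trace.

Taking $Q=S_0^z+S_1^z$ and rotating back gives

$$
2G(1-2p,0)=\langle(\mathbf s_0+\mathbf s_1)\cdot(\mathbf u_0+\mathbf u_1)\rangle\le0 .
$$

Thus $\lim C_{\rm diag}<0$.

*NNN correlator.* The symmetry $\mathbf s_j\leftrightarrow\mathbf u_{-j}$ and strict concavity in $\xi$ give

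$$
2\,\omega_p(\mathbf s_0\cdot\mathbf s_1)=\partial_\xi g(1-p,p,1)<g(1-p,p,1)-g(1-p,p,0).
$$

Let $f_2$ be the free energy of an isolated bond. Covering both legs with independent thermal dimers shows that $g(1-p,p,1)\le f_2$. Concavity gives

$$
g(1-p,p,0)\ge(1-p)\,g(1,0,0)+p\,g(0,1,0)=f_2 .
$$

So $\omega_p(\mathbf s_0\cdot\mathbf s_1)<0$ for every $p\in[0,1]$, and $\lim C_{\rm NNN}<0$. ∎

### S7. Sign reversal at arbitrary width

We need a correlation bound that tolerates frustration.

**Lemma 3.** Let $H=\sum_{a<b}J_{ab}\,\mathbf S_a\cdot\mathbf S_b$ be a finite spin-1/2 system with

$$
0\le J_{ab}\le1,\qquad\sum_bJ_{ab}\le4,\qquad\sum_kJ_{ak}J_{kb}\le2\quad(a\ne b).
$$

Put $\lambda=1/(4T)$ and $C_{ab}=\langle\sigma_a^z\sigma_b^z\rangle$. For $T\ge4$ and $a\ne b$,

$$
|C_{ab}+\lambda J_{ab}|\le\tfrac{16}3\lambda^2 .
$$

If the couplings are perturbed by amounts whose absolute sum at each site is at most $\epsilon$, the bound holds up to $O(\epsilon)$.

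*Proof.* Let $\beta=1/T$, and let

$$
(A,A')=Z^{-1}\int_0^1\mathrm{Tr}\big(e^{-s\beta H}Ae^{-(1-s)\beta H}A'\big)\,ds
$$

be the Duhamel product. For Hermitian $A$ it obeys [14]

$$
\langle[A,A']\rangle=([A,\beta H],A'),\qquad0\le\langle A^2\rangle-(A,A)\le\tfrac1{12}\langle[A,[\beta H,A]]\rangle. \tag{S8}
$$

In the energy basis, the inequalities reduce to $1\le\frac x2\coth\frac x2\le1+\frac{x^2}{12}$.

Fix $a$, and set $A_b=\sigma_a^x\sigma_b^y-\sigma_a^y\sigma_b^x$ for $b\neq a$. Then

$$
\langle[\sigma_a^z,A_b]\rangle=4iC_{ab},\qquad[\sigma_a^z,\beta H]=-2i\lambda\sum_kJ_{ak}A_k .
$$

The identity in (S8) gives $C_{ab}=-\frac\lambda2\sum_kJ_{ak}(A_k,A_b)$.

The equal-time quantity $\frac14\langle\{A_k,A_b\}\rangle$ equals $1-C_{ab}$ for $k=b$, and $C_{kb}$ otherwise. Define

$$
\Delta_{kb}=\tfrac14\langle\{A_k,A_b\}\rangle-\tfrac12(A_k,A_b).
$$

This matrix is positive semidefinite by (S8), and

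$$
C_{ab}=-\lambda J_{ab}(1-C_{ab})-\lambda\sum_{k\ne a,b}J_{ak}C_{kb}+\lambda\sum_kJ_{ak}\Delta_{kb}. \tag{S9}
$$

For $k\ne a,b$, the Pauli algebra gives

$$
[A_b,[\boldsymbol\sigma_a\cdot\boldsymbol\sigma_b,A_b]]=-16(\sigma_a^x\sigma_b^x+\sigma_a^y\sigma_b^y),
$$

$$
[A_b,[\boldsymbol\sigma_a\cdot\boldsymbol\sigma_k,A_b]]=-4(\sigma_a^x\sigma_k^x+\sigma_a^y\sigma_k^y)-8(\sigma_a^z-\sigma_b^z)\sigma_k^z,
$$

and the same with $a\leftrightarrow b$. Therefore

$$
\Delta_{bb}\le-\frac{2\lambda}3\sum_k(J_{ak}C_{ak}+J_{bk}C_{bk})+\frac\lambda3\sum_{k\ne a,b}(J_{ak}C_{bk}+J_{bk}C_{ak}).
$$

Let $d=\max_{a\ne b}|C_{ab}+\lambda J_{ab}|$. Every correlator lies in $[-\lambda-d,\,d]$, so $\Delta_{bb}\le\frac{16}3\lambda^2+8\lambda d$. Positivity extends this bound to all $|\Delta_{kb}|$.

On the right side of (S9), write each correlator as $-\lambda J$ plus its error. This gives

$$
d\le2\lambda^2+4\lambda d+4\lambda\big(\tfrac{16}3\lambda^2+8\lambda d\big).
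$$

For $\lambda\le1/16$ it implies $\frac58d\le\frac{10}3\lambda^2$, which is the claim. All correlators and all $\Delta_{kb}$ are bounded, so a perturbation of the couplings adds $O(\epsilon)$ to each estimate. ∎

*Proof of Theorem 1(c).* We first check that $H[p^\psi]$ meets the hypotheses of Lemma 3. Since $p^\psi$ is non-decreasing, the couplings of any site to one adjacent row sum to at most $1$. The total coupling at each site is thus at most $4$.

Two-step paths between distinct sites are of three types:

- Two horizontal steps have total weight at most $1$.
- One horizontal and one inter-row step have total weight at most $2$.
- Two inter-row steps have total weight at most $2$.

No pair of distinct sites is joined by more than one type, so the last hypothesis holds.

Take $B_j=\mathbf s_j\cdot\mathbf u_{j+1}$, whose coupling is $J_j=p_j$, or $B_j=\mathbf s_j\cdot\mathbf s_{j+1}$, whose coupling is $J_j=1$. Choose $\zeta\ge0$ supported in $[-\delta,\delta]$, with integral $1$. In (S5), the source changes the couplings by $h_j=o(1)$. Concavity in $h$ and Lemma 3 give

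$$
f[p,h]-f[p,0]\ge\sum_jh_j\langle B_j\rangle_{p,h}\ge-\frac34\lambda\sum_jh_jJ_j-\big(4\lambda^2+o(1)\big)\sum_j|h_j| .
$$

All $h_j$ have the sign of $\eta$, and $\sum_jh_j=\eta R\,[1+o(1)]$.

By (S2), the increments of $p$ are $O(1/R)$. Also $\sum_X\psi(X)^2p_X=\frac12+\frac12\sum_X\psi(X)^4$. Hence

$$
\sum_jh_jp_j=\eta R\,\big[\tfrac12+O(\delta)+o(1)\big].
$$

By (S4), the left side of (S5) is $\eta R\,[\Gamma_B(-1)+O(\delta)+o(1)]$. Use both signs of $\eta$, and let $R\to\infty$ and then $\delta\to0$. The result is

$$
\big|C_{\rm diag}+\tfrac\lambda2\big|\le\tfrac{16}3\lambda^2+o(1),\qquad\big|C_{\rm NNN}+\lambda\big|\le\tfrac{16}3\lambda^2+o(1),
$$

which is Eq. (3). ∎

*Proof of Eq. (10).* For constant $p$, Lemma 3 gives

$$
w'(p)=\omega_p(D)=\tfrac34\nu\lambda(1-2p)+O(\lambda^2),
$$

with an absolute constant in the error term. As $L\to\infty$, $\tau\to w'(0)$. Integrating from the nearer endpoint gives $w(p)=\tau\,p(1-p)\,[1+O(\lambda)]$.

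For a Gaussian density $\phi^2$ of variance $s^2$, we have $\int\phi'^2=1/(4s^2)$ and $\int p(1-p)\,dx=s/\sqrt\pi$. Minimizing $1/(4s^2)+\tau s/\sqrt\pi$ over $s$ gives Eq. (10). ∎
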